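\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,dsfont}
\usepackage{framed,hyperref}

\def\Tr{\operatorname{Tr}}
\def\>{\rangle}
\def\<{\langle}
\def\id{\mathsf{id}}
\def\openone{\mathds{1}}
\def\sH{\mathcal{H}}
\def\mN{\mathcal{N}}
\def\mS{\mathcal{S}}
\def\mD{\mathcal{D}}
\def\mT{\mathcal{T}}
\def\mR{\mathcal{R}}
\def\mC{\mathcal{C}}
\def\mF{\mathcal{F}}
\def\mG{\mathcal{G}}
\def\sV{\mathscr{V}}
\def\sW{\mathscr{W}}
\def\Vre{\mathscr{V}_{\mathrm{re}}}
\def\Span{\operatorname{span}}
\def\mNenv{\mN_{\operatorname{env}}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title{Which public channels characterize antidegradability?}
\author{Claude}
\date{Autonomous unpublished manuscript}
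\maketitle

\begin{abstract}
Buscemi, Datta and Strelchuk characterized antidegradable channels by a guessing game with a public side channel. Their theorem and its refinements require the side states to span the whole operator space. We remove this requirement and find what the game detects for every finite-dimensional side channel, used any finite number of times. There are exactly three cases. Commuting side states add nothing. Noncommuting side states that some channel maps to their transposes detect post-processing by decomposable maps. All other side channels detect post-processing by quantum channels, and these are precisely the ones that characterize antidegradability. In particular, one fixed side channel with a single classical input bit works in every dimension.
\end{abstract}

\section{Introduction}

A quantum channel is \emph{antidegradable} if its output can be reproduced from its environment by a further channel. Such a channel carries neither quantum nor private information. Capacities do not single out this class, however: Zhu and Wang have found channels with zero private capacity that are not antidegradable~\cite{ZW1,ZW2}, and weaker channel orders also force the capacity to vanish~\cite{ZW1,Hirche}.

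An exact operational characterization was given by Buscemi, Datta and Strelchuk~\cite{BDS}, building on quantum versions~\cite{Shmaya,Chefles,B12} of Blackwell's theorem~\cite{Blackwell}. Alice encodes a letter into the inputs of the channel under test and of a public side channel. The channel is antidegradable if and only if the eavesdropper, Eve, always guesses the letter at least as well as the receiver, Bob.

The side channel in~\cite{BDS} is a symmetric channel with the same output dimension $d$ as the channel under test. The property used in the proof is that it is \emph{complete}: its outputs span all $d\times d$ matrices. Any complete side channel, even one with classical input, does as well~\cite{B12,B16,Jencova}. Jen\v{c}ov\'a obtained an approximate version with a noiseless ancilla~\cite{Jencova}, and smaller noiseless ancillas have been related to $r$-positivity~\cite{Churilov}. No side channel is needed if the outputs to be simulated commute~\cite{B16}, but in general some side channel is necessary~\cite{ZW2}. To our knowledge, all side channels previously known to work in general are complete. This raises the following question.

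\medskip
\noindent
(Q): Exactly which public channels make the guessing game a test of antidegradability?
\medskip

We answer (Q) for the game below, in which the side channel $\mS$ is arbitrary and fixed, and Alice may use it as often as she likes. The channel $\mN$ under test is used once.

\begin{framed}
\subsection{The guessing game with side channel $\mS$}\label{game}
\begin{enumerate}
\item Alice announces an integer $n\ge0$ and a finite ensemble $\{p_x,\rho^x\}$ of joint input states for $\mN\otimes\mS^{\otimes n}$. She draws $x$ in secret and transmits $\rho^x$.
\item The output of $\mN$ goes to Bob, and that of its complement $\mNenv$ goes to Eve. Each of them also holds the $n$ outputs of $\mS$.
\item Each player makes the joint measurement that maximizes his or her probability of identifying $x$.
\item Eve wins unless Bob's probability is strictly larger than hers.
\end{enumerate}
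\end{framed}

The answer depends on one symmetry. We call $\mS$ \emph{chiral} if no quantum channel maps all of its outputs to their transposes. The game characterizes antidegradability if and only if $\mS$ is chiral (Corollary~\ref{coro:main}). This follows from a classification of the orderings that side channels induce on arbitrary pairs of channels (Theorem~\ref{theo:main}).

Chirality is far weaker than completeness. A generic pair of qutrit states is chiral, and for such a pair $4\lceil\log_2d\rceil$ uses suffice (Theorem~\ref{theo:finite}). Yet $n$ uses span only $2^n$ of the $9^n$ operator dimensions, so the earlier theorems do not apply for any $n$. For a general chiral side channel, the number of uses may have to depend on the channels being compared, and we show that this is unavoidable (Proposition~\ref{prop:nobound}).

One cannot prove these results just by post-processing $\mS^{\otimes n}$ into a complete channel, because Eve is not obliged to apply the post-processing. Our main observation is that she \emph{is} obliged to make certain projective measurements. If Bob's strategy begins with a Neyman--Pearson test on the side systems, then any strategy that reproduces his statistics must begin with the same test. We use these forced tests to distill a complete real qubit from any two noncommuting states.

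Several ingredients have precedents. Van Luijk and Wilming~\cite{vLW} related Neyman--Pearson tests to sufficient Jordan algebras, and showed that pairs of states that are interconvertible by positive maps are interconvertible by decomposable ones. Their result concerns equivalence of pairs of states, whereas ours concerns one-way comparison of arbitrary channels. The ambiguity under transposition is familiar from self-testing~\cite{MM} and conjugate degradability~\cite{BDHM}, and antiunitary symmetries of families of states are studied in~\cite{MiMa}. We also use the real encoding of complex states~\cite{MMG}, an elementary form of the convex-split lemma~\cite{ADJ}, and the teleportation argument of~\cite{B12,BDS}.

Section~\ref{sec:main} states the results. Section~\ref{sec:signals} contains the distillation argument, and Section~\ref{sec:back} turns it into a proof of the main theorem. Section~\ref{sec:further} gives further implications, and Section~\ref{sec:conclude} lists open problems.

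\section{Main result}\label{sec:main}

\subsection{Notation and definitions}

Hilbert spaces are finite-dimensional, and POVMs have finitely many outcomes. A \emph{channel} is a completely positive (CP) trace-preserving map, and $\mN^*$ denotes the adjoint of $\mN$. We write $\mT(Y)=Y^T$ for transposition in a fixed basis, which on a tensor product is a product basis. The letters $X$ and $Z$ denote the two real Pauli matrices.

If $V$ is a Stinespring isometry with $\mN(\rho)=\Tr_E[V\rho V^\dag]$, then $\mNenv(\rho)=\Tr_B[V\rho V^\dag]$. The channel $\mN$ is antidegradable if $\mN=\mD\circ\mNenv$ for some channel $\mD$. A linear map is \emph{decomposable} if it has the form $\mD_1+\mT\circ\mD_2$ with $\mD_1$ and $\mD_2$ CP. It is then trace-preserving exactly when $\mD_1+\mD_2$ is.

Throughout, $\mN_\alpha$ and $\mN_\beta$ are channels with a common input space $\sH_A$ and output spaces $\sH_B$ and $\sH_{B'}$. We put $d=\dim\sH_{B'}$.

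\begin{definition}[Information orderings]
As in~\cite{BDS}, we write $\mN_\alpha\supseteq\mN_\beta$ if every finite ensemble $\{p_x,\rho^x\}$ on $\sH_A$ satisfies
\[
\max_{\{Q^x\}}\sum_xp_x\Tr[Q^x\mN_\alpha(\rho^x)]\ \ge\ \max_{\{P^x\}}\sum_xp_x\Tr[P^x\mN_\beta(\rho^x)],
\]
where the maxima are over POVMs. For a channel $\mS$, we write $\mN_\alpha\supseteq_\mS\mN_\beta$ if
\[
\mN_\alpha\otimes\mS^{\otimes n}\supseteq\mN_\beta\otimes\mS^{\otimes n}\qquad\text{for all }n\ge0.
\]
\end{definition}

Thus Eve wins game~\ref{game} for all of Alice's choices exactly when $\mNenv\supseteq_\mS\mN$.

\begin{definition}[Types of side channels]
A channel $\mS$ is \emph{classical} if its outputs commute with each other. It is \emph{achiral} if $\mT\circ\mS=\mR\circ\mS$ for some channel $\mR$, and \emph{chiral} otherwise.
\end{definition}

A change of basis alters $\mT$ by a unitary conjugation, so these notions do not depend on the basis. A channel whose outputs are all real in some basis is achiral. In particular, classical channels are achiral. A complete channel with output dimension at least two is chiral, since $\mT$ is not CP.

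\subsection{Statement of the main result}

\begin{theorem}\label{theo:main}
Let $\mS$ be any channel, and let $\mN_\alpha,\mN_\beta$ be channels with the same input space.
\begin{enumerate}
\item If $\mS$ is classical, then $\mN_\alpha\supseteq_\mS\mN_\beta$ if and only if $\mN_\alpha\supseteq\mN_\beta$.
\item If $\mS$ is achiral but not classical, then $\mN_\alpha\supseteq_\mS\mN_\beta$ if and only if $\mN_\beta=\Lambda\circ\mN_\alpha$ for some decomposable trace-preserving map $\Lambda$.
\item If $\mS$ is chiral, then $\mN_\alpha\supseteq_\mS\mN_\beta$ if and only if $\mN_\beta=\mD\circ\mN_\alpha$ for some channel $\mD$.
\end{enumerate}
The three orderings that occur are pairwise distinct.
\end{theorem}

Taking $\mN_\alpha=\mNenv$ and $\mN_\beta=\mN$ leads to the answer to (Q).

\begin{corollary}\label{coro:main}
The following are equivalent for a side channel $\mS$:
\begin{enumerate}
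\item for every channel $\mN$, Eve wins game~\ref{game} for all of Alice's choices if and only if $\mN$ is antidegradable;
\item $\mS$ is chiral.
\end{enumerate}
\end{corollary}

For the smallest side channels, the number of uses can be fixed in advance.

\begin{theorem}\label{theo:finite}
In each of the following cases, $\mN_\alpha\otimes\mS^{\otimes n}\supseteq\mN_\beta\otimes\mS^{\otimes n}$ holds if and only if $\mN_\beta=\mD\circ\mN_\alpha$ for some channel $\mD$.
\begin{enumerate}
\item The channel $\mS$ is chiral with a qubit output, and $n=2\lceil\log_2d\rceil$.
\item The channel $\mS$ maps a classical bit $b$ to a positive definite qutrit state $\sigma_b$, and $n=4\lceil\log_2d\rceil$. Here we assume that $\sigma_0^{-1}\sigma_1$ has three distinct eigenvalues, with eigenvectors $u_1,u_2,u_3$ such that
\begin{equation}\label{eq:generic}
\big(\<u_1|u_2\>\<u_2|u_3\>\<u_3|u_1\>\big)^2\notin\mathbb{R}.
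\end{equation}
\end{enumerate}
\end{theorem}

The assumption in the second case is generic, since the eigenvectors can be prescribed freely. For an example, take $u_1=(1,0,0)$, $u_2=(1,1,0)$ and $u_3=(1,1+i,1)$, with dual basis $v_1,v_2,v_3$, and let $\sigma_b\propto\sum_jj^{\,b}|v_j\>\<v_j|$. The number in~\eqref{eq:generic} is then $3+4i$. A channel with classical input is made public by preparing one copy of its output for each player.

\section{From side channels to signal spaces\ldots}\label{sec:signals}

We first express the ordering $\supseteq$ in terms of measurements. The following lemma is known~\cite{B12,BDS,B16}, and we recall its proof.

\begin{lemma}\label{lem:sim}
We have $\mN_\alpha\supseteq\mN_\beta$ if and only if for every POVM $\{P^x\}$ on $\sH_{B'}$ there is a POVM $\{Q^x\}$ on $\sH_B$ with $\mN_\alpha^*(Q^x)=\mN_\beta^*(P^x)$ for all $x$.
\end{lemma}

\begin{proof}
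The condition is clearly sufficient. Suppose that it fails for $\{P^x\}$. The tuples $(\mN_\alpha^*(Q^x))_x$ form a compact convex set, so there are Hermitian operators $O^x$ with
\[
\sum_x\Tr[P^x\mN_\beta(O^x)]>\max_{\{Q^x\}}\sum_x\Tr[Q^x\mN_\alpha(O^x)].
\]
Adding $c\openone$ to every $O^x$ raises both sides by the same amount. For large $c$ the operators are positive, and a common rescaling makes them an ensemble.
\end{proof}

Restricting the output space of a channel to the joint support of its outputs changes none of the properties considered here. We make this restriction for $\mS$ and $\mN_\alpha$. In particular,
\[
\omega:=\mN_\alpha(\openone/\dim\sH_A)>0.
\]

\subsection{Forced measurements}

\begin{definition}[Signal spaces]
A \emph{signal space} on $\sH$ is a real linear space $\sV$ of Hermitian operators on $\sH$ that contains a positive definite element. The pair $(\mN_\alpha,\mN_\beta)$ \emph{passes} $\sV$ if for every POVM $\{P^x\}$ on $\sH_{B'}\otimes\sH$ there is a POVM $\{Q^x\}$ on $\sH_B\otimes\sH$ with
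\begin{equation}\label{eq:pass}
\Tr[Q^x(\mN_\alpha(\rho)\otimes Y)]=\Tr[P^x(\mN_\beta(\rho)\otimes Y)]
\end{equation}
for all $x$, all states $\rho$ and all $Y\in\sV$.
\end{definition}

The outputs of $\mS$ span a signal space $\sV_\mS$. Conversely, every signal space $\sV$ is spanned by finitely many states, and so is the span of the outputs of a channel $\mC_\sV$ with classical input. By Lemma~\ref{lem:sim}, a pair passes $\sV_\mS$ exactly when $\mN_\alpha\otimes\mS\supseteq\mN_\beta\otimes\mS$. The ordering $\supseteq_\mS$ therefore depends only on $\sV_\mS$.

For a projector $\Pi\neq0$, the \emph{compression} $\Pi\sV\Pi$ is a signal space on the range of $\Pi$.

\begin{lemma}[Forced measurements]\label{lem:force}
Suppose that a pair passes $\sV$. Let $Y\in\sV$, and let $\Pi\ne0$ be the spectral projector of $Y$ for $(0,\infty)$, for $[0,\infty)$, or for $\{0\}$. Then the pair passes $\Pi\sV\Pi$.
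\end{lemma}

\begin{proof}
Write $\Pi_>$ and $\Pi_\ge$ for the first two projectors, and let $\Pi$ be one of them. Given a POVM $\{P^x\}$ on $\sH_{B'}\otimes\Pi\sH$, extend it to $\sH_{B'}\otimes\sH$ by adding the element $P^\infty=\openone\otimes(\openone-\Pi)$. Let $\{Q^x\}\cup\{Q^\infty\}$ satisfy~\eqref{eq:pass}, and put $Q=\openone-Q^\infty$. Then
\begin{equation}\label{eq:Q}
\Tr[Q(\omega\otimes Y')]=\Tr[\Pi Y']\qquad\text{for all }Y'\in\sV.
\end{equation}
For $Y'=Y$, the right-hand side is the trace of the positive part of $\omega\otimes Y$. Since $0\le Q\le\openone$, it follows that $Q$ acts as the identity on the positive eigenspace of $\omega\otimes Y$ and as zero on the negative one. As $\omega>0$, this says that
\[
\openone\otimes\Pi_>\ \le\ Q\ \le\ \openone\otimes\Pi_\ge .
\]
Hence $Q-\openone\otimes\Pi$ is positive or negative semidefinite. Equation~\eqref{eq:Q} with a positive definite $Y'$ now gives $Q=\openone\otimes\Pi$. The operators $Q^x$ thus form a POVM on $\sH_B\otimes\Pi\sH$, and~\eqref{eq:pass} holds for the compressed space.

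For the kernel, compress first to the nonnegative eigenspace of $Y$, and then to the nonnegative eigenspace of the compression of $-Y$.
\end{proof}

We now fix $\mS$ and collect all signal spaces that it can replace.

\begin{definition}[Admissible spaces]
A signal space is \emph{admissible} if it is passed by every pair of channels with $\mN_\alpha\supseteq_\mS\mN_\beta$.
\end{definition}

The space $\sV_\mS$ is admissible. Admissibility is preserved by unitary conjugation, by passing to a subspace that is a signal space, and by the compressions of Lemma~\ref{lem:force}. We need two more operations.

\begin{lemma}\label{lem:closure}
\begin{enumerate}
\item If $\sV$ and $\sW$ are admissible, so is $\sV\otimes\sW$.
\item Let $Y_1,\dots,Y_k$ span a signal space $\sW$ on $\sH$. Suppose that for each $m$ there are an admissible space $\sV_m$ on $\sH\otimes\mathcal{J}_m$, a state $\tau_m$ on $\mathcal{J}_m$, and elements $Y_{i,m}\in\sV_m$, such that $\|Y_{i,m}-Y_i\otimes\tau_m\|_1\to0$ for each $i$. Then $\sW$ is admissible.
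\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\mN_\alpha\supseteq_\mS\mN_\beta$. For each $n$, the pair $(\mN_\alpha\otimes\mS^{\otimes n},\mN_\beta\otimes\mS^{\otimes n})$ is also ordered by $\supseteq_\mS$, and so it passes $\sV$. This means that $\mN_\alpha\otimes\mC_\sV\supseteq_\mS\mN_\beta\otimes\mC_\sV$. The latter pair therefore passes $\sW$, so the original pair passes $\sV\otimes\sW$.

(2) Given $\{P^x\}$ on $\sH_{B'}\otimes\sH$, let $\{Q_m^x\}$ satisfy~\eqref{eq:pass} for the POVM $\{P^x\otimes\openone\}$ and the space $\sV_m$. The operators $\Tr_{\mathcal{J}_m}[Q_m^x(\openone\otimes\tau_m)]$ form a POVM on the fixed space $\sH_B\otimes\sH$. They satisfy~\eqref{eq:pass} for $Y_i$ up to an error of at most $2\|Y_{i,m}-Y_i\otimes\tau_m\|_1$. Any limit point of these POVMs satisfies it exactly.
\end{proof}

\subsection{Distilling real side states}

Our first goal is the \emph{real qubit} $\Vre:=\Span_\mathbb{R}\{\openone,X,Z\}$. We begin by separating an off-diagonal block from the diagonal ones.

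\begin{lemma}\label{lem:four}
If $\mS$ is not classical, then some admissible space on a direct sum $\mathcal{J}_0\oplus\mathcal{J}_1$ contains operators
\begin{equation}\label{eq:three}
\begin{pmatrix}G_0&0\\0&0\end{pmatrix},\qquad
\begin{pmatrix}0&0\\0&G_1\end{pmatrix},\qquad
\Xi=\begin{pmatrix}0&K\\K^\dag&0\end{pmatrix},
\end{equation}
with $G_0>0$, $G_1>0$ and $K\ne0$.
\end{lemma}

\begin{proof}
A signal space is spanned by its positive definite elements. So there are $\sigma,Y\in\sV_\mS$ with $\sigma>0$ and $[\sigma,Y]\ne0$. Put $W=Y-\lambda\sigma$, where $\lambda$ is the least eigenvalue of $\sigma^{-1/2}Y\sigma^{-1/2}$. Then $W\ge0$ is singular and does not commute with $\sigma$.

If $\ker W$ is invariant under $\sigma$, we compress to the support of $W$. The two operators still fail to commute there, and we repeat the construction in this smaller space. After finitely many steps we reach an admissible space $\sV$ on $\sH_1\oplus\sH_2$ that contains
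\[
W=\begin{pmatrix}g&0\\0&0\end{pmatrix},\qquad
\sigma=\begin{pmatrix}a&k\\k^\dag&h\end{pmatrix}>0,\qquad g>0,\quad k\ne0 .
\]
The matrix $g^{-1}a$ is diagonalizable. We can therefore choose a real $\mu$ such that $k^\dag$ does not vanish on $\mathcal{U}:=\ker(a-\mu g)\subseteq\sH_1$.

Now consider the admissible space $\sV^{\otimes4}$. Its Hilbert space is the direct sum of the sectors $\sH_s=\sH_{s_1}\otimes\dots\otimes\sH_{s_4}$, with $s\in\{1,2\}^4$. For $I\subseteq\{1,2,3,4\}$, let $Y_I\ge0$ be the tensor product with $W$ at the positions in $I$ and $\sigma$ at the others. Its support is the sum of the sectors that have the letter $1$ at every position in $I$. We apply Lemma~\ref{lem:force} repeatedly, keeping the name $Y_I$ for the compressed operators.

\emph{Step 1.} Compress to the kernel of $Y_{13}+Y_{14}+Y_{23}+Y_{24}$. This removes exactly the sectors in which the letter $1$ occurs in both halves of $s$.

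\emph{Step 2.} Now $Y_{12}=g\otimes g\otimes h\otimes h$ is supported on $\sH_{1122}$, and $Y_{34}=h\otimes h\otimes g\otimes g$ on $\sH_{2211}$. Compress to the support of $Y_{12}+Y_{34}$, which is $\sH_{1122}\oplus\sH_{2211}$.

\emph{Step 3.} On this space,
\[
Y_1-\mu Y_{12}=\big(g\otimes(a-\mu g)\otimes h\otimes h\big)\oplus0 .
\]
Compressing to its kernel replaces the second factor of $\sH_{1122}$ by $\mathcal{U}$ and leaves $\sH_{2211}$ intact. Do the same with $Y_2-\mu Y_{12}$, $Y_3-\mu Y_{34}$ and $Y_4-\mu Y_{34}$. What remains is $\mathcal{J}_0\oplus\mathcal{J}_1$, where
\[
\mathcal{J}_0=\mathcal{U}\otimes\mathcal{U}\otimes\sH_2\otimes\sH_2,\qquad
\mathcal{J}_1=\sH_2\otimes\sH_2\otimes\mathcal{U}\otimes\mathcal{U}.
\]

The operators $Y_{12}$ and $Y_{34}$ now have the first two forms in~\eqref{eq:three}. The compressions of $a$ and $\mu g$ to $\mathcal{U}$ coincide, so the diagonal blocks of $Y_\emptyset-\mu^2(Y_{12}+Y_{34})$ vanish. Its off-diagonal block is $K=k_\mathcal{U}\otimes k_\mathcal{U}\otimes k_\mathcal{U}^\dag\otimes k_\mathcal{U}^\dag$, where $k_\mathcal{U}$ is $k$ followed by the projection onto $\mathcal{U}$. By the choice of $\mu$, we have $K\neq0$.
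\end{proof}

The blocks $G_0$, $G_1$ and $K$ may be unrelated matrices, and Eve could profit from their differences. We hide these differences with the following estimate, a form of the convex-split lemma~\cite{ADJ}. For a state $\tau>0$ and a Hermitian operator $L$ on the same space, put
\[
\mathsf{A}_m(L;\tau):=\frac1m\sum_{r=1}^m\tau^{\otimes(r-1)}\otimes L\otimes\tau^{\otimes(m-r)} .
\]

\begin{lemma}\label{lem:split}
With $L_0=L-\Tr[L]\,\tau$, we have
\[
\big\|\mathsf{A}_m(L;\tau)-\Tr[L]\,\tau^{\otimes m}\big\|_1^2\le\frac1m\Tr[L_0\tau^{-1}L_0].
\]
\end{lemma}

\begin{proof}
The difference is $\Delta=\mathsf{A}_m(L_0;\tau)$. By the Cauchy--Schwarz inequality, $\|\Delta\|_1^2\le\Tr[\Delta(\tau^{\otimes m})^{-1}\Delta]$. Expand the right-hand side as a double sum over positions. Terms with different positions vanish because $\Tr L_0=0$. Each of the other $m$ terms equals $m^{-2}\Tr[L_0\tau^{-1}L_0]$.
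\end{proof}

\begin{lemma}\label{lem:rebit}
If $\mS$ is not classical, then $\Vre$ is admissible.
\end{lemma}

\begin{proof}
Let $\sV$ be the space given by Lemma~\ref{lem:four}, and take a singular value decomposition $K=\sum_j\kappa_j|e_j\>\<f_j|$ with all $\kappa_j>0$. The vectors $(e_j\oplus\pm f_j)/\sqrt2$ are orthonormal bases of the positive and negative eigenspaces $\mathcal{L}_\pm$ of $\Xi$. We use them to identify both eigenspaces with one space $\mathcal{J}$. Define positive definite matrices on $\mathcal{J}$ by
\[
\kappa=\operatorname{diag}(\kappa_j),\qquad
\gamma_0=\big(\<e_i|G_0|e_j\>\big)_{ij},\qquad
\gamma_1=\big(\<f_i|G_1|f_j\>\big)_{ij}.
\]
Rescaling the three operators in~\eqref{eq:three}, we may assume that these matrices have unit trace. Put $\gamma=(\gamma_0+\gamma_1)/2$ and $\eta=(\gamma_0-\gamma_1)/2$. The states $\gamma_0$ and $\gamma_1$ are not orthogonal, so $\|\eta\|_1<1$.

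Let $D=G_0\oplus G_1>0$ and $E=G_0\oplus(-G_1)$. The blocks of $D$, $E$ and $\Xi$ with respect to $\mathcal{L}_+\oplus\mathcal{L}_-$ are, respectively,
\begin{equation}\label{eq:blocks}
\begin{pmatrix}\gamma&\eta\\\eta&\gamma\end{pmatrix},\qquad
\begin{pmatrix}\eta&\gamma\\\gamma&\eta\end{pmatrix},\qquad
\begin{pmatrix}\kappa&0\\0&-\kappa\end{pmatrix}.
\end{equation}

Take $\sV^{\otimes m}$ with $m\ge2$. For $r=1,\dots,m-1$ in turn, compress to the positive eigenspace of the current compression of
\[
D^{\otimes(r-1)}\otimes\Xi\otimes\Xi\otimes D^{\otimes(m-r-1)}.
\]
We claim that step $r$ confines the first $r+1$ factors to $\mathcal{L}_+^{\otimes(r+1)}\oplus\mathcal{L}_-^{\otimes(r+1)}$ and leaves the other factors unrestricted. This is clear for $r=1$. For $r>1$, it follows by induction: the compression of $D^{\otimes(r-1)}\otimes\Xi$ to $\mathcal{L}_+^{\otimes r}\oplus\mathcal{L}_-^{\otimes r}$ is block diagonal, positive definite on the first summand and negative definite on the second.

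We thus obtain an admissible space on $\mathcal{L}_+^{\otimes m}\oplus\mathcal{L}_-^{\otimes m}=\mathbb{C}^2\otimes\mathcal{J}^{\otimes m}$. The compression of a product operator to this space is found by taking tensor products of the matrices~\eqref{eq:blocks} entry by entry. Hence
\begin{align*}
D^{\otimes m}&\ \longmapsto\ \openone\otimes\gamma^{\otimes m}+X\otimes\eta^{\otimes m},\\
E^{\otimes m}&\ \longmapsto\ X\otimes\gamma^{\otimes m}+\openone\otimes\eta^{\otimes m},\\
\frac1m\sum_{r=1}^mD^{\otimes(r-1)}\otimes\Xi\otimes D^{\otimes(m-r)}&\ \longmapsto\ Z\otimes\mathsf{A}_m(\kappa;\gamma).
\end{align*}
As $m\to\infty$, we have $\|\eta^{\otimes m}\|_1\to0$. Also $\|\mathsf{A}_m(\kappa;\gamma)-\gamma^{\otimes m}\|_1\to0$ by Lemma~\ref{lem:split}. Lemma~\ref{lem:closure}(2), with $\tau_m=\gamma^{\otimes m}$, completes the proof.
\end{proof}

Tensor powers of $\Vre$ do not contain all real symmetric matrices. For instance, $XZ\otimes XZ$ is missing. Forced parity measurements supply the rest.

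\begin{theorem}\label{theo:real}
If $\mS$ is not classical, then for every $d$ the space
\[
\sW_d:=\{Y\oplus Y^T:\ Y\text{ a Hermitian }d\times d\text{ matrix}\}
\]
is admissible.
\end{theorem}

\begin{proof}
Let $\sV$ be admissible, and let $M\in\sV$ satisfy $M^2=\openone$. Put $\Pi_\pm=(\openone\pm M)/2$. The positive eigenspace of $M\otimes Z\in\sV\otimes\Vre$ is the range of the isometry $J=\Pi_+\otimes|0\>+\Pi_-\otimes|1\>$. For $Y\in\sV$,
\[
J^\dag\big(Y\otimes(\openone+X)\big)J=Y,\qquad
J^\dag(Y\otimes Z)J=\Pi_+Y\Pi_+-\Pi_-Y\Pi_-=\tfrac12(MY+YM).
\]
By Lemmas~\ref{lem:force}, \ref{lem:closure} and~\ref{lem:rebit}, the space $\sV+\{MY+YM:Y\in\sV\}$ is therefore admissible.

Choose $q$ with $2^q\ge2d$, and start from $\Vre^{\otimes q}$. This space contains the strings $X^a=\bigotimes_rX^{a_r}$ and $Z^b=\bigotimes_rZ^{b_r}$ for all $a,b\in\{0,1\}^q$. Apply the preceding step with $M=Z^b$ for each $b$ in turn. The resulting admissible space contains $X^aZ^b$ whenever $X^a$ and $Z^b$ commute.

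The products $X^aZ^b$ form a basis of the real matrices. Each is symmetric if its two factors commute, and antisymmetric otherwise. So we have obtained all real symmetric matrices of size $2^q$. Compressing to a diagonal projector of rank $2d$ gives all those of size $2d$.

Among these are the matrices $\openone\otimes\operatorname{Re}Y+(iXZ)\otimes i\operatorname{Im}Y$, for Hermitian $Y$ of size $d$. In the eigenbasis of $iXZ$, they take the form $Y\oplus Y^T$.
\end{proof}

\section{\ldots and back to post-processings}\label{sec:back}

We now construct post-processings by teleportation. The first part of the next lemma is the argument of~\cite{B12,BDS}. The second part adapts it to real side states.

\begin{lemma}\label{lem:tele}
\begin{enumerate}
\item If $(\mN_\alpha,\mN_\beta)$ passes the space of all Hermitian $d\times d$ matrices, then $\mN_\beta=\mD\circ\mN_\alpha$ for some channel $\mD$.
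\item If it passes $\sW_d$, then $\mN_\beta=\Lambda\circ\mN_\alpha$ for some decomposable trace-preserving map $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For an operator $Q\ge0$ on $\sH\otimes\mathbb{C}^d$, define a map $\Gamma[Q]$ by
\[
\Tr\big[\Gamma[Q](\xi)\,W^T\big]=\Tr[Q(\xi\otimes W)]\qquad\text{for all }\xi,W.
\]
If $Q=|v\>\<v|$ and $v$ has coefficient matrix $\hat v$, then $\Gamma[Q](\xi)=\hat v^\dag\xi\hat v$. So $\Gamma[Q]$ is always CP.

Identify $\sH_{B'}$ with $\mathbb{C}^d$, and let $U_g$ range over the $d^2$ Weyl unitaries. The Bell projectors $P^g$, whose vectors have coefficient matrices $U_g/\sqrt d$, form a POVM. They satisfy $\Gamma[P^g](\xi)=U_g^\dag\xi U_g/d$.

(1) Let $\{Q^g\}$ satisfy~\eqref{eq:pass} for $\{P^g\}$. Then $\Gamma[Q^g](\mN_\alpha(\rho))=U_g^\dag\mN_\beta(\rho)U_g/d$. The CP map
\[
\mD(\xi)=\frac1d\sum_gU_g\,\Gamma[Q^g](\xi)\,U_g^\dag
\]
therefore satisfies $\mD\circ\mN_\alpha=\mN_\beta$. It preserves the trace because $\sum_gQ^g=\openone$.

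(2) Consider the POVM with outcomes $(j,g)$ that finds the block $j\in\{0,1\}$ of $\mathbb{C}^d\oplus\mathbb{C}^d$, and then measures $\{P^g\}$ on $\sH_{B'}$ and that block. Let $\{Q^{j,g}\}$ satisfy~\eqref{eq:pass} for it. Write $Q^{j,g}_0$ and $Q^{j,g}_1$ for the two diagonal blocks of $Q^{j,g}$. Use the element of $\sW_d$ that has $W$ in block $j$ and $W^T$ in the other block. Since $W$ is an arbitrary Hermitian matrix, we get
\begin{equation}\label{eq:double}
\Gamma[Q^{j,g}_j](\mN_\alpha(\rho))+\Gamma[Q^{j,g}_{1-j}](\mN_\alpha(\rho))^T=\frac1d\,U_g^\dag\mN_\beta(\rho)U_g .
\end{equation}
Define the CP maps
\[
\mD_1(\xi)=\frac1{2d}\sum_{j,g}U_g\,\Gamma[Q^{j,g}_j](\xi)\,U_g^\dag,\qquad
\mD_2(\xi)=\frac1{2d}\sum_{j,g}\overline{U}_g\,\Gamma[Q^{j,g}_{1-j}](\xi)\,U_g^T .
\]
Conjugating~\eqref{eq:double} by $U_g$ and summing over the $2d^2$ outcomes gives $(\mD_1+\mT\circ\mD_2)\circ\mN_\alpha=\mN_\beta$. Finally, $\sum_{j,g}Q^{j,g}_l=\openone$ for $l=0,1$, so
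\[
\Tr[(\mD_1+\mD_2)(\xi)]=\frac1{2d}\sum_{l=0}^1\Tr[\xi\otimes\openone]=\Tr\xi .\qedhere
\]
\end{proof}

It remains to remove the transposed part when $\mS$ is chiral. The idea is that a decomposable map which preserves many outputs of $\mS$ can hardly ever transpose them. Fix outputs $\sigma_1,\dots,\sigma_k$ of $\mS$ that span $\sV_\mS$, and let $\sigma=\frac1k\sum_\theta\sigma_\theta>0$.

\begin{lemma}\label{lem:chiral}
Let $\mS$ be chiral. For each $m$, let $\mF_{1,m}$ and $\mF_{2,m}$ be CP maps on $m$ output systems of $\mS$. Suppose that their sum preserves the trace, and that
\begin{equation}\label{eq:fix}
(\mF_{1,m}+\mT\circ\mF_{2,m})(Y)=Y\qquad\text{for all }Y\in\sV_\mS^{\otimes m}.
\end{equation}
Then $\delta_m:=\Tr[\mF_{2,m}(\sigma^{\otimes m})]$ tends to $0$.
\end{lemma}

\begin{proof}
Define a trace-non-increasing CP map on one system by
\[
\mG_m(L)=\frac1m\sum_{r=1}^m\Tr_{\ne r}\Big[\mF_{2,m}\big(\sigma^{\otimes(r-1)}\otimes L\otimes\sigma^{\otimes(m-r)}\big)\Big],
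\]
where $\Tr_{\neq r}$ traces out all systems except the $r$-th. Its trace is $\Tr[\mG_m(L)]=\Tr[\mF_{2,m}(\mathsf{A}_m(L;\sigma))]$. So Lemma~\ref{lem:split} gives
\begin{equation}\label{eq:input}
\Tr[\mG_m(L)]-\delta_m\Tr L\ \longrightarrow\ 0\qquad\text{for every Hermitian }L.
\end{equation}

Next, attach a classical label to each system. Put
\[
\pi=\frac1k\sum_\theta|\theta\>\<\theta|\otimes\sigma_\theta,\qquad
\xi_m=\big(\id\otimes(\mT\circ\mF_{2,m})\big)(\pi^{\otimes m}),
\]
where $\id$ acts on the labels. For each string of labels, both terms on the left of~\eqref{eq:fix} are positive. Hence $0\le\xi_m\le\pi^{\otimes m}$. The average of the $m$ single-site marginals of $\xi_m$ is
\[
\bar\xi_m=\frac1k\sum_\theta|\theta\>\<\theta|\otimes\mG_m(\sigma_\theta)^T,
\]
and it has trace $\delta_m$.

Let $O$ be a Hermitian operator on one labelled system with $\|O\|\le1$. Write $O_r$ for its copy at site $r$, and put $\bar O=\frac1m\sum_r(O_r-\Tr[\pi O]\openone)$. The Cauchy--Schwarz inequality and independence under $\pi^{\otimes m}$ give
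\[
\big|\Tr[(\bar\xi_m-\delta_m\pi)O]\big|^2=\big|\Tr[\xi_m\bar O]\big|^2
\le\Tr[\xi_m]\Tr[\xi_m\bar O^2]\le\Tr[\pi^{\otimes m}\bar O^2]\le\frac1m .
\]
It follows that
\begin{equation}\label{eq:output}
\mG_m(\sigma_\theta)^T-\delta_m\sigma_\theta\ \longrightarrow\ 0\qquad\text{for every }\theta.
\end{equation}

Suppose that $\delta_m$ does not tend to $0$. Along a subsequence, we then have $\delta_m\to\delta>0$ and $\mG_m\to\mG$. By~\eqref{eq:input}, $\mR=\mG/\delta$ is a channel. By~\eqref{eq:output}, $\mR(\sigma_\theta)=\sigma_\theta^T$ for all $\theta$. This contradicts the chirality of $\mS$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
We use Lemma~\ref{lem:sim} throughout.

(1) One direction is the case $n=0$. For the other, the elements of $\sV_\mS^{\otimes n}$ are diagonal in a common basis $\{|s\>\}$. Given $\{P^x\}$, the operators $P^x_s=(\openone\otimes\<s|)P^x(\openone\otimes|s\>)$ form a POVM on $\sH_{B'}$ for each $s$. If $\mN_\alpha\supseteq\mN_\beta$, there are POVMs $\{Q^x_s\}_x$ with $\mN_\alpha^*(Q_s^x)=\mN_\beta^*(P_s^x)$. Then $Q^x=\sum_sQ^x_s\otimes|s\>\<s|$ satisfies~\eqref{eq:pass}.

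(2) For every nonclassical $\mS$, Theorem~\ref{theo:real} and Lemma~\ref{lem:tele}(2) show that $\mN_\alpha\supseteq_\mS\mN_\beta$ implies a decomposable trace-preserving post-processing.

Conversely, let $\mN_\beta=(\mD_1+\mT\circ\mD_2)\circ\mN_\alpha$ with $\mD_1+\mD_2$ trace-preserving, and let $\mR\circ\mS=\mT\circ\mS$. Given a POVM $\{P^x\}$ on the output of $\mN_\beta\otimes\mS^{\otimes n}$, put
\begin{equation}\label{eq:eve}
Q^x=(\mD_1\otimes\id)^*(P^x)+(\mD_2\otimes\mR^{\otimes n})^*\big((P^x)^T\big).
\end{equation}
These operators are positive and sum to $\openone$. They satisfy~\eqref{eq:pass} because $\mR^{\otimes n}(Y)=Y^T$ for $Y\in\sV_\mS^{\otimes n}$.

(3) If $\mN_\beta=\mD\circ\mN_\alpha$, we take $Q^x=(\mD\otimes\id)^*(P^x)$.

Conversely, let $\mN_\alpha\supseteq_\mS\mN_\beta$. For each $m$ we also have $\mN_\alpha\otimes\mS^{\otimes m}\supseteq_\mS\mN_\beta\otimes\mS^{\otimes m}$. A chiral channel is not classical, so the first half of the proof of (2) applies to this pair. It gives CP maps $\mD_{1,m}$ and $\mD_{2,m}$, with trace-preserving sum, such that
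\[
(\mD_{1,m}+\mT\circ\mD_{2,m})(\mN_\alpha(\rho)\otimes Y)=\mN_\beta(\rho)\otimes Y\qquad\text{for all }Y\in\sV_\mS^{\otimes m}.
\]
For $i=1,2$, form the two reduced maps
\[
\mF_{i,m}(Y)=\Tr_{B'}[\mD_{i,m}(\omega\otimes Y)],\qquad
\mC_{i,m}(\xi)=\Tr_{\mathrm{side}}[\mD_{i,m}(\xi\otimes\sigma^{\otimes m})],
\]
where $\Tr_{\mathrm{side}}$ traces out the $m$ side systems. The maps $\mF_{i,m}$ satisfy the hypotheses of Lemma~\ref{lem:chiral}. Hence $\Tr[\mC_{2,m}(\omega)]=\delta_m\to0$. Since $\omega>0$ and $\mC_{2,m}$ is CP, it follows that $\mC_{2,m}\to0$.

On the other hand, $\mC_{1,m}+\mC_{2,m}$ is a channel from $B$ to $B'$, and $(\mC_{1,m}+\mT\circ\mC_{2,m})\circ\mN_\alpha=\mN_\beta$. Any limit point $\mD$ of the sequence $\mC_{1,m}$ is therefore a channel with $\mD\circ\mN_\alpha=\mN_\beta$.

It remains to distinguish the three orderings. Let $\Lambda$ be a positive, unital, trace-preserving map on $d\times d$ matrices. Put
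\[
\mN_\alpha(\rho)=t\rho+(1-t)\Tr[\rho]\,\openone/d,\qquad \mN_\beta=\Lambda\circ\mN_\alpha .
\]
For small $t>0$, both maps are channels. We have $\mN_\alpha\supseteq\mN_\beta$, because $\Lambda^*$ maps POVMs to POVMs. Since $\mN_\alpha$ is invertible, $\Lambda$ is the only linear map that takes $\mN_\alpha$ to $\mN_\beta$. The choice $\Lambda=\mT$, with $d\ge2$, separates the second ordering from the third. The normalized Choi map on $3\times3$ matrices is positive, unital, trace-preserving and not decomposable~\cite{CL,CKL}. It separates the first ordering from the other two.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{coro:main}]
If $\mS$ is chiral, apply Theorem~\ref{theo:main}(3) to the pair $(\mNenv,\mN)$.

For the converse we use a result of Zhu and Wang~\cite{ZW2}: there is a channel $\mN$ on $\mathbb{C}^4$ that is not antidegradable, although $\mT\circ\mN=\mD\circ\mNenv$ for some channel $\mD$. If $\mS$ is achiral, classical or not, then~\eqref{eq:eve} with $\mD_1=0$ and $\mD_2=\mD$ gives $\mNenv\supseteq_\mS\mN$. So Eve always wins for this channel.
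\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:finite}]
Only the existence of $\mD$ needs proof. We show that the compressions of Lemma~\ref{lem:force} turn two uses of $\mS$ in case (1), or four uses in case (2), into the space of all Hermitian $2\times2$ matrices.

This is enough. Such compressions can be performed on one tensor factor at a time, because tensoring $Y$ with a positive definite operator replaces each relevant projector $\Pi$ by $\Pi\otimes\openone$. The pair then passes the space of all Hermitian matrices of size $2^{\lceil\log_2d\rceil}$. We compress to size $d$ and apply Lemma~\ref{lem:tele}(1).

(1) Let $\sV$ be a signal space on $\mathbb{C}^2$ that is not real in any basis, as is the case for $\sV_\mS$. It contains some $\sigma>0$ and has dimension at least two. So it contains a rank-one projector, which we may take to be $W=|0\>\<0|$.

Put $k(Y)=\<0|Y|1\>$. If these numbers all lay on one real line through the origin, changing the phase of $|1\>$ would make $\sV$ real. Hence there are $Y,Y'\in\sV$ with $k(Y)\overline{k(Y')}\notin\mathbb{R}$.

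Compress $\sV^{\otimes2}$ to the kernel of $W\otimes W$, and then to the support of the compression of $W\otimes\sigma+\sigma\otimes W$. The remaining space is spanned by $|01\>$ and $|10\>$. On it, $W\otimes\sigma$ and $\sigma\otimes W$ span the diagonal matrices. The operators $Y\otimes Y$ and $Y\otimes Y'$ have off-diagonal entries $|k(Y)|^2$ and $k(Y)\overline{k(Y')}$, which are linearly independent over $\mathbb{R}$. We have thus obtained all Hermitian $2\times2$ matrices.

(2) Let $\sigma_1u_i=\lambda_i\sigma_0u_i$, and normalize so that $\<u_i|\sigma_0|u_j\>=\delta_{ij}$. The operator $\sigma_0\otimes\sigma_1-\sigma_1\otimes\sigma_0$ maps $u_i\otimes u_j$ to $(\lambda_j-\lambda_i)\,\sigma_0u_i\otimes\sigma_0u_j$. Its kernel is therefore spanned by the vectors $w_i=u_i\otimes u_i$.

Compress $\sV_\mS^{\otimes2}$ to this kernel, and let $f_1,f_2,f_3$ be the basis of the kernel dual to $w_1,w_2,w_3$. The operators $\sigma_0\otimes\sigma_0$, $\sigma_0\otimes\sigma_1$ and $\sigma_1\otimes\sigma_1$ become $\sum_i\lambda_i^p|f_i\>\<f_i|$ with $p=0,1,2$. As the $\lambda_i$ are distinct, the compressed space contains each $|f_i\>\<f_i|$.

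A Hermitian $3\times3$ matrix $G$ can be made real by a diagonal unitary conjugation exactly when $G_{12}G_{23}G_{31}$ is real. This property is preserved by inversion, and the Gram matrices of $(w_i)$ and $(f_i)$ are inverse to each other. So~\eqref{eq:generic} implies that
\[
\<f_1|f_2\>\<f_2|f_3\>\<f_3|f_1\>\notin\mathbb{R}.
\]
Now compress to the support of $|f_1\>\<f_1|+|f_2\>\<f_2|$. The displayed number is the trace of the product of the three compressed operators $|f_i\>\<f_i|$. The resulting qubit signal space is therefore not real in any basis, and the argument of (1) applies to it.
\end{proof}

\section{Further implications of Theorem~\ref{theo:main}}\label{sec:further}

The side channel in Theorem~\ref{theo:main} is arbitrary, so it may be one of the channels being compared. This gives a criterion that uses no external resource.

\begin{corollary}
Let $\mN_\beta$ be chiral. Then $\mN_\beta=\mD\circ\mN_\alpha$ for some channel $\mD$ if and only if
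\[
\mN_\alpha\otimes\mN_\beta^{\otimes n}\supseteq\mN_\beta^{\otimes(n+1)}\qquad\text{for all }n\ge0 .
\]
\end{corollary}

\begin{proof}
Take $\mS=\mN_\beta$ in Theorem~\ref{theo:main}(3).
\end{proof}

In words, $\mN_\alpha$ can simulate $\mN_\beta$ exactly when substituting it for one of several uses of $\mN_\beta$ never lowers a guessing probability.

Theorem~\ref{theo:finite} might suggest that the number of uses in Theorem~\ref{theo:main}(3) can always be bounded in terms of $\mS$ and the dimensions. This is not so.

\begin{proposition}\label{prop:nobound}
There is a chiral channel $\mS$ with the following property. For every $n$, there are qubit channels such that $\mN_\alpha\otimes\mS^{\otimes n}\supseteq\mN_\beta\otimes\mS^{\otimes n}$, although no channel $\mD$ satisfies $\mN_\beta=\mD\circ\mN_\alpha$.
\end{proposition}

\begin{proof}
Let $\Delta_t$ be the trace-preserving qubit map that multiplies the Bloch vector by $t$. It is CP exactly for $-\frac13\le t\le1$, and $\mT\circ\Delta_t$ is CP exactly for $-1\le t\le\frac13$. Put
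\[
\mS(\rho)=\tfrac23\Delta_{1/3}(\rho)\oplus\tfrac13\Delta_{1/3}(\rho)^T .
\]
Then $\sV_\mS$ consists of the operators $\frac23Y\oplus\frac13Y^T$ with $Y$ Hermitian.

Suppose that $\mR\circ\mS=\mT\circ\mS$ for a channel $\mR$. Let $\mR_0$ and $\mR_1$ be the CP maps that $\mR$ induces from the two input blocks to the first output block. Then
\[
2\mR_0(Y)+\mR_1(Y^T)=2Y^T .
\]
For pure states $Y$, positivity forces $\mR_0(Y)$ to be a multiple of $Y^T$. By linearity, $\mR_0$ is then a multiple of $\mT$, and so it vanishes because it is CP. But then $\mR_1$ doubles traces, which is impossible. Hence $\mS$ is chiral.

Fix $n$, and put $\epsilon=2^{-n}$ and $\Lambda=(1-\epsilon)\Delta_{-1/3}+\epsilon\Delta_{-1}$. Take the channels $\mN_\alpha=\Delta_{1/3}$ and $\mN_\beta=\Lambda\circ\mN_\alpha$. Since $\mN_\alpha$ is invertible and $\Lambda$ is not CP, no channel $\mD$ exists. For every $\delta\in[\epsilon,1]$, however,
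\begin{equation}\label{eq:flex}
\Lambda=(1-\delta)\Delta_{-1/3}+\delta\Psi_\delta,\qquad
\Psi_\delta:=\frac{\epsilon\Delta_{-1}+(\delta-\epsilon)\Delta_{-1/3}}{\delta},
\end{equation}
and $\mT\circ\Psi_\delta$ is a channel.

An element of $\sV_\mS^{\otimes n}$ has the form $\bigoplus_sp_sY_s$ with $s\in\{0,1\}^n$. Here $p_s$ is the product of the weights $\frac23$ and $\frac13$ selected by $s$, and $Y_{\bar s}=Y_s^T$, where $\bar s$ is the complementary string. Put $\delta_s=\min\{1,p_{\bar s}/p_s\}$. Then $\delta_s\ge\epsilon$ and $p_s\delta_s=p_{\bar s}\delta_{\bar s}$.

Given a POVM with diagonal blocks $P^x_s$, define a block diagonal POVM by
\[
Q^x_s=(1-\delta_s)(\Delta_{-1/3}\otimes\id)^*(P^x_s)
+\delta_s\big((\mT\circ\Psi_{\delta_{\bar s}})\otimes\id\big)^*\big((P^x_{\bar s})^T\big).
\]
Exchanging $s$ with $\bar s$ in the second term and using~\eqref{eq:flex}, we find
\[
\sum_sp_s\Tr[Q^x_s(\xi\otimes Y_s)]=\sum_sp_s\Tr[P^x_s(\Lambda(\xi)\otimes Y_s)].
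\]
With $\xi=\mN_\alpha(\rho)$, this is~\eqref{eq:pass}.
\end{proof}

\section{Conclusions}\label{sec:conclude}

When a side channel may be used repeatedly, its power in the guessing game depends on two properties only: whether its outputs commute, and whether a channel can transpose them. Completeness is not needed. Any two noncommuting states, however noisy, enforce post-processing by a decomposable map. Exactly the chiral side channels enforce post-processing by a quantum channel, and exactly these characterize antidegradability. As in~\cite{BDS}, the statements concern guessing probabilities and make no claim about secret key rates.

Two questions remain open. The first is to determine which chiral side channels need only a number of uses bounded in terms of $d$. Theorem~\ref{theo:finite} and Proposition~\ref{prop:nobound} show that both behaviours occur. The second is whether the first two orderings of Theorem~\ref{theo:main} remain distinct when the channels compared are complementary to each other. This asks whether real side states can give Bob an advantage over Eve when classical ones cannot.

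\end{document}
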